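# The stochastic wave equation with singular drift: a short proof of the Lin–Mueller theorem, and the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Mueller proved that the solution of $\partial_t^2u=\partial_x^2u+u^{-\alpha}+g(u)\dot W$ on a circle can hit zero if $0<\alpha<1$, and cannot if $\alpha>3$. We give a short proof of their theorem, in which one inequality along a light ray replaces their multiscale counting argument. By a separate argument we show that the solution can hit zero for every $0<\alpha<3$. The critical exponent is therefore $3$, which answers their open question.

## 1. Results

Let $W$ be space-time white noise on $[0,\infty)\times\mathbb R/J\mathbb Z$, and consider
$$
\partial_t^2u=\partial_x^2u+u^{-\alpha}+g(u)\dot W,\qquad u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=u_1. \tag{1}
$$
We assume that $u_0$ is $\frac12$-Hölder with $c_0:=\min u_0>0$, that $u_1$ is bounded and measurable, and that $g$ is Lipschitz with $0<c_g\le g\le C_g$. These are the hypotheses of [LM], except that $u_1$ need not be Hölder. (The Lipschitz condition is not in the displayed list of assumptions in [LM], but it is used there both to construct the solution and in the proof.)

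As in [LM], solve (1) with the drift $(u\vee\frac1n)^{-\alpha}$, and let $\tau_n$ be the first time that the spatial minimum is at most $1/n$. These solutions are consistent. They define a continuous positive solution $u$ up to the hitting time of zero, $\tau=\sup_n\tau_n$.

**Theorem A** (Lin and Mueller [LM]).

1. *If $0<\alpha<1$, then $\mathbf P(\tau<\infty)>0$.*
2. *If $\alpha>3$, then $\mathbf P(\tau<\infty)=0$.*

To my knowledge this is the best previous result for (1), and [LM] contains its only proof. That paper leaves open both the existence and the value of a critical exponent. For the stochastic heat equation the critical exponent is $3$, by Mueller [M] and Mueller and Pardoux [MP].

**What is new.** The first contribution is a short proof of Theorem A, complete in Sections 2 and 3.

Almost all the work in [LM] goes into part 1. Following [MP], Girsanov's theorem reduces it to two facts about the driftless solution $v$: that $v$ can hit zero, and that $v^{-2\alpha}$ is integrable until it does. In [LM], the first fact uses a further change of measure. The second uses dyadic space-time grids, a Gaussian approximation with high-moment error bounds, ratios of Gaussian tails, a coupling with Bernoulli trials, and Borel–Cantelli.

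We keep the reduction and obtain both facts from the single inequality (5). It rests on the martingale structure along characteristics, which goes back to Carmona and Nualart [CN] and is reproved here. Our proof of part 2 is the backward light cone argument of [LM], condensed.

The second contribution closes the gap between the two parts, apart from the case $\alpha=3$, which we do not treat.

**Theorem B.** *If $0<\alpha<3$, then $\mathbf P(\tau\le T)>0$ for every $T>0$.*

Theorem B is proved in Section 4. It is not used in the proof of Theorem A.

## 2. Preliminaries

Extend all functions, and the noise, periodically in $x$. The backward cone of $p=(t,x)$ is
$$\Gamma(p)=\{(s,y):s\ge0,\ |y-x|\le t-s\}.$$
It has area $t^2$, and it does not wrap around the circle if $t<J/2$. Equation (1) means
$$
u(p)=w(p)+\frac12\int_{\Gamma(p)}u^{-\alpha}\,ds\,dy+\frac12\int_{\Gamma(p)}g(u)\,dW, \tag{2}
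$$
where $w(t,x)=\frac12\big(u_0(x+t)+u_0(x-t)\big)+\frac12\int_{x-t}^{x+t}u_1$. Since $w$ is locally $\frac12$-Hölder, there is a constant $K$ with
$$
|w(t+h,x\pm h)-w(t,x)|\le K\sqrt h\qquad(0\le t\le t+h\le J). \tag{3}
$$
Let $\mathcal G_p$ be the completed $\sigma$-field generated by the noise in $\Gamma(p)$. We use three textbook facts.

* **Picard iteration** [W, Ch. 3]. With Lipschitz coefficients, the equation has a unique continuous solution, and its law is unique. Pathwise uniqueness also holds up to a stopping time. The iteration on $\Gamma(p)$ uses only the noise there, so the solution on $\Gamma(p)$ is $\mathcal G_p$-measurable.
* **Girsanov's theorem** [DZ, Ch. 10]. Suppose $\theta$ is predictable and $\exp(\int\theta\,dW-\frac12\int\theta^2)$ has mean one, as it does when $\int\theta^2$ is bounded. Then $W-\theta\,dt\,dx$ is a white noise under the equivalent measure with this density.
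* **Time change** [RY, §V.1]. A continuous martingale $M$ with $M_0=0$ can be written $M_s=B(\langle M\rangle_s)$. Here $B$ is a Brownian motion, possibly on an enlarged space, independent of the initial $\sigma$-field.

For predictable $\rho$ with $|\rho|\le C_g$, put
$$
N(p)=\frac12\int_{\Gamma(p)}\rho\,dW,\qquad V(p)=\frac14\int_{\Gamma(p)}\rho^2\,ds\,dy,\qquad Z=w+N .
$$
For $p,q$ in a bounded set, $\Gamma(p)\triangle\Gamma(q)$ has area $O(|p-q|)$ and wraps around the circle a bounded number of times. Burkholder's inequality therefore gives $\|N(p)-N(q)\|_{L^k}\le C_k|p-q|^{1/2}$ for all $k\ge2$. By Kolmogorov's criterion, for each $\beta<\frac12$ and on each bounded set,
$$
\text{the $\beta$-Hölder norm of $Z$ has all moments, with bounds independent of $\rho$.} \tag{4}
$$

**Lemma 1.** *Let a point $p$ and a Borel set $A$ lie in a cone of height less than $J/2$, with $A\cap\Gamma(p)=\emptyset$. Then*
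$$
\mathbf E\Big[\int_A\rho\,dW\,\Big|\,\mathcal G_p\Big]=0,\qquad
\mathbf E\Big[\Big(\int_A\rho\,dW\Big)^2\,\Big|\,\mathcal G_p\Big]=\mathbf E\Big[\int_A\rho^2\,\Big|\,\mathcal G_p\Big].
$$

*Proof.* Enlarge the time filtration $\mathcal F_t$ to $\mathcal F_t\vee\mathcal G_p$. Noises on disjoint sets are independent, so $W$ restricted to $A$ remains a white noise for the larger filtration. The integral over $A$ is unchanged, as one sees from simple integrands. For $E\in\mathcal G_p$, the integrand $\mathbf 1_E\rho\mathbf 1_A$ is now predictable. Apply the zero-mean property and the Itô isometry to it. ∎

## 3. Proof of Theorem A

### Part 1: $0<\alpha<1$

Fix $0<T<J/4$. Let $v=w+N$, with $\rho=g(v)$, solve the equation without drift. Let $\zeta$ be the first time that $v$ has a zero.

**The key inequality.** Fix $x$ and follow $v$ along a light ray:
$$X_t=v(t,x+t),\qquad \mathcal G_t=\mathcal G_{(t,x+t)},\qquad 0\le t\le2T.$$
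Let $\sigma$ be the first zero of $X$, or $\infty$ if there is none. Then $\zeta\le\sigma$.

The cones $\Gamma(t,x+t)$ increase with $t$. By Lemma 1, $N(t,x+t)$ is a continuous $(\mathcal G_t)$-martingale with bracket $V(t,x+t)$. During $[t,t+h]$ this bracket grows by at least $c_g^2th/2$, while $w$ moves by at most $K\sqrt h$. So, on $\{\sigma>t\}$, the process $X$ hits zero by time $t+h$ if the martingale falls by $X_t+K\sqrt h$ during that interval.

Write $\Psi(y)=\mathbf P(|B_1|\ge y)>0$. The time change and the reflection principle give, for $0<t,h\le T$,
$$
\mathbf P(\sigma\le t+h\mid\mathcal G_t)\ \ge\ \Psi\bigg(\frac{X_t+K\sqrt h}{c_g\sqrt{th/2}}\bigg)\qquad\text{on }\{\sigma>t\}. \tag{5}
$$
Taking $t=h=T/2$ shows that $\mathbf P(\zeta\le T)\ge\mathbf P(\sigma\le T)>0$.

**Integrability.** Let $\varphi(t)=\Psi\big((1+K)/(c_g\sqrt{t/2})\big)$, an increasing function with values in $(0,1]$. Taking $h=\varepsilon^2\le T$ in (5) gives
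$$
\varphi(t)\,\mathbf P(t<\sigma,\ X_t\le\varepsilon)\le\mathbf P(t<\sigma\le t+\varepsilon^2).
$$
By Fubini's theorem, the integral of the right side over $t$ is at most $\varepsilon^2$. For $y>0$ we have
$$y^{-2\alpha}\le T^{-\alpha}+2\alpha\int_0^{\sqrt T}\varepsilon^{-2\alpha-1}\mathbf 1_{\{y\le\varepsilon\}}\,d\varepsilon.$$
Therefore
$$
\mathbf E\int_0^{\sigma\wedge T}\varphi(t)X_t^{-2\alpha}\,dt\le T^{1-\alpha}+2\alpha\int_0^{\sqrt T}\varepsilon^{1-2\alpha}\,d\varepsilon=\frac{T^{1-\alpha}}{1-\alpha}.
$$
Replace $\sigma$ by $\zeta\le\sigma$ and integrate over $x$. This shows that $\varphi(t)v^{-2\alpha}$ is almost surely integrable on $[0,\zeta\wedge T)\times[0,J]$. Near $t=0$, $v$ is bounded away from zero by continuity, and elsewhere $\varphi$ is. Hence
$$
I_t:=\int_0^t\int_0^Jv^{-2\alpha}\,dx\,ds\qquad\text{satisfies}\qquad I_{\zeta\wedge T}<\infty\quad\text{a.s.}
$$

**Restoring the drift.** Choose $m$ so that $E=\{\zeta\le T,\ I_\zeta<m\}$ has positive probability. Put
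$$\kappa=\zeta\wedge T\wedge\inf\{t:I_t\ge m\},\qquad \theta=\mathbf 1_{\{t<\kappa\}}\,v^{-\alpha}/g(v).$$
Since $\int\theta^2\le m/c_g^2$, the noise $\widetilde W=W-\theta\,dt\,dx$ is white under an equivalent measure $\mathbf Q$.

Before time $\kappa$, $v$ solves (1) with noise $\widetilde W$. By uniqueness it agrees until then with the solution of (1) driven by $\widetilde W$, whose hitting time we call $\tilde\tau$. On $E$ we have $\kappa=\zeta$, so $\tilde\tau=\zeta\le T$. Thus
$$\mathbf P(\tau\le T)=\mathbf Q(\tilde\tau\le T)\ge\mathbf Q(E)>0.\qquad∎$$

### Part 2: $\alpha>3$

Choose $\beta$ with $\frac2{\alpha+1}<\beta<\frac12$, and take $\rho=g(u)\mathbf 1_{\{t<\tau\}}$. By (4), $Z$ is almost surely locally $\beta$-Hölder. Fix such a sample path, and suppose that $\tau<\infty$.

For large $n$, put $\varepsilon=1/n$ and $r=\varepsilon^{1/\beta}\le\tau_n$, and pick $p=(\tau_n,x)$ with $u(p)=\varepsilon$. Let $A$ be the part of $\Gamma(p)$ at times at least $\tau_n-r$, a triangle of area $r^2$. By (2), for $q\in A$,
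$$
u(q)+\frac12\int_{\Gamma(p)\setminus\Gamma(q)}u^{-\alpha}=\varepsilon+Z(q)-Z(p)\le Y\varepsilon,
$$
where $Y<\infty$ does not depend on $n$. Both terms on the left are nonnegative. The first shows that $u\le Y\varepsilon$ on $A$. The second, with $q=(\tau_n-r,x)$, then gives
$$\tfrac12\,\varepsilon^{2/\beta}(Y\varepsilon)^{-\alpha}\le Y\varepsilon .$$
Since $2/\beta<\alpha+1$, this fails for large $n$. ∎

This completes the proof of Theorem A.

## 4. Proof of Theorem B

We replace the light ray by a staircase of light rays that turns each time the solution halves. This keeps the solution well above zero behind the tip of the staircase, so the drift felt at the tip stays small. Paths that alternate between two coordinate directions were used for the Brownian sheet by Dalang and Walsh [DW] and by Dalang and Mountford [DM].

Throughout this section, points are written in the null coordinates $\xi=(t+x)/2$, $\eta=(t-x)/2$, with the maximum norm. Then $dt\,dx=2\,d\xi\,d\eta$, and $\Gamma(p)$ consists of the points $q\le p$ (coordinatewise) with $\xi+\eta\ge0$. For a rectangle $R=[\xi,\xi']\times[\eta,\eta']$, write
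$$\Delta_Rf=f(\xi',\eta')-f(\xi,\eta')-f(\xi',\eta)+f(\xi,\eta).$$
We have $\Delta_Rw=0$, and so $\Delta_RZ=\frac12\int_R\rho\,dW$.

**Lemma 2.** *There is a constant $Y$, independent of $\rho$, such that with probability at least $2/3$ both of the following hold:*

* (a) $|Z(p)-Z(q)|\le Y|p-q|^{1/4}$ *for all $p,q\in\Gamma(J/8,J/8)$;*
* (b) $|\Delta_RZ|\le Yd^{3/4}$ *for all $0<d\le1$ and all rectangles $R\subset[0,J/8]^2$ with sides at most $d$.*

*Proof.* By (4), (a) holds with some constant $Y_0$ with probability at least $5/6$.

Let $2^{-m-1}<d\le2^{-m}$, and round the coordinates of $R$ down to multiples of $2^{-4m}$. Given (a), this changes $\Delta_RZ$ by at most $4Y_02^{-m}$. The result is one of $O(2^{16m})$ rectangles $R'$ with sides at most $2^{1-m}$. For each of them, the Burkholder and Markov inequalities with exponent $68$ give
$$\mathbf P\big(|\Delta_{R'}Z|>y\,2^{-3m/4}\big)\le Cy^{-68}2^{-17m}.$$
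The sum over all $R'$ and all $m\ge0$ is less than $1/6$ for large $y$. ∎

Let $0<\alpha<3$ and suppose, for a contradiction, that $\tau>T$ almost surely. Choose $0<L\le\min(T/4,J/16)$ with $Y(2L)^{1/4}\le c_0/2$. Then $u$ is almost surely continuous and positive on the compact cone $\Gamma_*=\Gamma(2L,2L)$. Also, (a) implies $Z\ge c_0/2$ on $\Gamma_*$.

Fix $\gamma\in[\frac32,2)$ with $2\gamma>\alpha+1$. This is where $\alpha<3$ is used. For $a>0$ put
$$a_n=2^{-n}a,\qquad \ell_n=a_n^\gamma,\qquad h=\big(a/(4Y)\big)^4,$$
and note that $\sum_{k\ge n}\ell_k\le2\ell_n$. We take $a$ sufficiently small in terms of the constants already fixed. In particular, $a\le c_0/2$, $h\le L$ and $2\ell_0\le L\wedge1$.

### Step 1. Lowering the solution

Let $p_0=(L,L)$ and $S=p_0+[0,h]^2$, and put
$$b=u(p_0)-a,\qquad \chi(p)=|S\cap\Gamma(p)|/|S|.$$
Apply Girsanov's theorem with $\theta=-b\mathbf 1_S/(h^2g(u))$. This is allowed because $\theta$ vanishes before the time of $p_0$ and is bounded conditionally on the past at that time.

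From now on we work under the resulting equivalent measure $\mathbf Q$. The symbols $N,V,Z,\mathcal G_p$ refer to the new white noise, with $\rho=g(u)\mathbf 1_{\{t\le T\}}$. On $\Gamma_*$,
$$
u=Z+D-b\chi,\qquad\text{where}\quad D(p)=\int_{\Gamma(p)}u^{-\alpha}\,d\xi\,d\eta .
$$
The function $\chi$ vanishes on $\Gamma(p_0)$, and it vanishes on $\Gamma(p)$ unless $p\ge p_0$. So this equation can be solved first on $\Gamma(p_0)$, which determines $b$, and then with $w-b\chi$ in place of $w$. Picard iteration with truncated drifts shows that $u$ on $\Gamma(p)$ is still $\mathcal G_p$-measurable. Hence so are $N(p)$ and $V(p)$.

Define
$$U=Z+D-b=u-b(1-\chi),\qquad\text{so that}\quad U(p_0)=a.$$
If (a) holds, then $u\ge c_0/2$ at the points of $\Gamma_*$ where $\chi=0$. In particular $b\ge0$, and so $u\ge U$.

### Step 2. The staircase

Let $e_n=(1,0)$ for even $n$ and $e_n=(0,1)$ for odd $n$. Define $p_n=(\xi_n,\eta_n)$ recursively by
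$$
p_{n+1}=p_n+s_ne_n,\qquad s_n=\ell_n\wedge\inf\{s\in[0,\ell_n]:U(p_n+se_n)\le a_{n+1}\}.
$$
Call the segment from $p_n$ to $p_{n+1}$ *leg $n$*. All legs lie in $[L,2L]^2$, and by induction $U\ge a_{n+1}$ on leg $n$. Say that leg $n$ *succeeds* if $U(p_{n+1})=a_{n+1}$.

Fix $n$. Put $M_s=N(p_n+se_n)-N(p_n)$ for $0\le s\le\ell_n$, and let
$$E_n=\{M_s\le-a_n-K\sqrt s\ \text{ for some }s\le\ell_n\}.$$
We claim that $M$ is a martingale with bracket $V(p_n+se_n)-V(p_n)$.

By symmetry take $n$ even, and put $\mathcal H_\xi=\mathcal G_{(\xi,2L)}$. For each fixed $\eta\in[L,2L]$, Lemma 1 shows that $\xi\mapsto N(\xi,\eta)$ and $\xi\mapsto N(\xi,\eta)^2-V(\xi,\eta)$ are continuous $(\mathcal H_\xi)$-martingales. Until the staircase leaves a cone, it is determined by $U$ on that cone. So $\xi_n$ is a stopping time and $\eta_n$ is $\mathcal H_{\xi_n}$-measurable. Optional stopping proves the claim with $\eta_n$ rounded to a finite grid. Continuity and dominated convergence, using (4), remove the rounding.

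The bracket is at least $cs$, where $c=c_g^2L$. By time change and scaling, $M_s=a_nB(a_n^{-2}\langle M\rangle_s)$ for a Brownian motion $B$. Let
$$H=\inf\{y\ge0:e^{-y/2}B(e^y-1)=-1-K/\sqrt c\}.$$
This is a hitting time for the Ornstein–Uhlenbeck process started at $0$. Its law does not depend on $n$ or $a$, and its mean is finite because that process is positive recurrent.

Suppose that $r:=e^H-1\le ca_n^{\gamma-2}$. Then $\langle M\rangle_s=a_n^2r$ for some $s\le a_n^2r/c\le\ell_n$, and
$$M_s=-a_n(1+K/\sqrt c)\sqrt{1+r}\le-a_n-K\sqrt s.$$
So $E_n$ occurs. Therefore
$$
\sum_{n\ge0}\mathbf Q(E_n^c)\le\sum_{n\ge0}\mathbf Q\big(H>\log(ca^{\gamma-2})+n(2-\gamma)\log2\big).
$$
Since $H$ has finite mean, the right side tends to $0$ as $a\to0$.

For small $a$, then, (a), (b) and all the $E_n$ hold together with positive probability. Fix such a sample path. The rest of the proof is deterministic.

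### Step 3. Every leg succeeds

For $z=(\xi_z,\eta_z)$ on leg $n$ and $i<n$, let
$$
R_i(z)=\begin{cases}[\xi_i,\xi_{i+1}]\times[\eta_i,\eta_z],&i\text{ even},\\ [\xi_i,\xi_z]\times[\eta_i,\eta_{i+1}],&i\text{ odd}.\end{cases}
$$
This rectangle has leg $i$ as one side, and its sides are at most $2\ell_i$. Put
$$m_n(z)=\min_{i<n}\ \min_{R_i(z)}U/a_i,\qquad m_0=\infty.$$
We prove by induction on $n$ that $m_n\ge\frac1{10}$ on leg $n$ and that leg $n$ succeeds. Assume both statements for all earlier legs.

**The lower bound.** This is vacuous for $n=0$. For $n\ge1$, the function $m_n$ is continuous on leg $n$. Moreover $m_n(p_n)\ge\frac1{10}$, by the induction hypothesis and because $R_{n-1}(p_n)$ is just leg $n-1$. It therefore suffices to show that $m_n(z)\ge\frac1{20}$ implies $m_n(z)\ge\frac1{10}$.

Suppose that $m_n(z)\ge\frac1{20}$. For any rectangle $R\subset R_k(z)$ with $k<n$, the bounds $u\ge U$ and (b) give
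$$
|\Delta_RU|\le4\ell_k^2(20/a_k)^\alpha+Y(2\ell_k)^{3/4}\le a_k/100. \tag{6}
$$
The last inequality holds for small $a$, since $2\gamma-\alpha>1$ and $3\gamma/4>1$.

Let $q\in R_i(z)$, where by symmetry $i$ is even. If $q$ lies on leg $i$, then $U(q)\ge a_i/2$. Otherwise, move from $q$ in the direction $(1,0)$ until meeting the staircase. This happens at a point $q'$ on an odd leg $j$, with $i<j\le n$.

The segment $qq'$ runs through the rectangles $R_k(z)$ for $k=i,i+2,\dots,j-1$. By (6), the decrease of $U$ along the piece in $R_k(z)$ is within $a_k/100$ of its decrease along the projection of that piece onto leg $k$. Because leg $k$ succeeded, the latter decrease is nonnegative for $k=i$ and equals $a_{k+1}$ for $k>i$. Finally, $U(q')\ge a_{j+1}$. Hence
$$
U(q)\ \ge\ a_{j+1}+\sum_{\substack{i<k<j\\k\text{ even}}}a_{k+1}-\sum_{k\ge i}\frac{a_k}{100}\ \ge\ \frac{a_i}8-\frac{a_i}{50}\ \ge\ \frac{a_i}{10}.
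$$
For the middle inequality, either $j=i+1$ and the first term is $a_i/4$, or the first sum contains $a_{i+3}=a_i/8$. This proves the lower bound.

**Success.** Let $z=p_n+se_n$ lie on leg $n$. The set $\Gamma(z)\setminus\Gamma(p_n)$ is a strip of width $s\le\ell_n$. Its part outside the quadrant $\{q\ge p_0\}$ has length at most $3L$, and $u\ge c_0/2$ there.

The rest of the strip is covered by the rectangles $R_i(z)$ with $i<n$ and $n-i$ odd. Each covers a length at most $\ell_i$, on which $u\ge a_i/10$. Since $\ell_n\le a_na_i^{\gamma-1}$ for $i\le n$, we obtain, for small $a$,
$$
\begin{aligned}
D(z)-D(p_n)&\le\ell_n\Big(3L(2/c_0)^\alpha+\sum_{i<n}\ell_i(10/a_i)^\alpha\Big)\\
&\le a_n\Big(3L(2/c_0)^\alpha a^{\gamma-1}+10^\alpha\sum_{i\ge0}a_i^{2\gamma-1-\alpha}\Big)\le\frac{a_n}2 .
\end{aligned}
$$
If leg $n$ failed, it would have length $\ell_n$, with $U>a_{n+1}$ all along it. But at the value of $s$ supplied by $E_n$, the last bound and (3) give
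$$
U(p_n+se_n)\le a_n+K\sqrt s+\frac{a_n}2-a_n-K\sqrt s=a_{n+1}.
$$
So leg $n$ succeeds, and the induction is complete.

### Step 4. Conclusion

Along each of legs $0$ and $1$, $U$ falls by at least $a/4$. Since $D$ is nondecreasing, $Z$ falls by at least as much. By (a), both legs have length at least $h$.

Hence $\chi(p_n)=1$ for $n\ge2$, and
$$u(p_n)=U(p_n)=a_n\longrightarrow0.$$
This happens with positive $\mathbf Q$-probability, and so with positive $\mathbf P$-probability. But $u$ is almost surely continuous and positive on the compact set $\Gamma_*$, which contains every $p_n$. This contradiction proves Theorem B. ∎
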